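\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1in,top=1.2in,right=1in,bottom=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries A sharp spectral Moore bound for second eigenvalue $\sqrt{k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v(k,\theta)$ be the largest order of a connected $k$-regular graph with second eigenvalue at most $\theta$. Cioab\u{a}, Koolen, Nozaki, and Vermette asked for the value of $v(k,\sqrt{k})$. By excluding a family of Moore polygons, Cioab\u{a}, Gupta, Nozaki, and Xiang showed that $v(k,\sqrt{k})<2k^2+k^{3/2}-k-\sqrt{k}+1$ for $k\geq 3$, $k\neq 4$.

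We prove that $v(k,\sqrt{k})\leq 2k^2$ for all these $k$. Equality holds for every prime power $k\neq 4$. More precisely, for $k\neq 4,6$, it holds if and only if there is a projective plane of order $k$. For $k\geq 9$, the graphs attaining the bound are exactly the incidence graphs of bi-affine planes. We also improve the linear programming bound at a sequence of larger eigenvalues. For example, the bound $v(k,\sqrt{2k-1})\leq 2k^3+O(k^{5/2})$ becomes $2k^3+6k+O(1)$.
\end{abstract}

\section{Introduction}

For a connected $k$-regular graph $G$, let $\lambda_2(G)$ be the second largest eigenvalue of its adjacency matrix. The spectral Moore problem asks for the largest order $v(k,\theta)$ of such a graph with $\lambda_2(G)\leq\theta$. For $k\geq3$, this number is finite exactly when $\theta<2\sqrt{k-1}$, by the Alon--Boppana theorem \cite{Alon} and the theorem of Marcus, Spielman, and Srivastava \cite{MSS}. The case where $\theta$ is fixed and $k$ is large was recently treated by Gupta \cite{Gupta}. In this paper, $\theta$ has order $\sqrt{k}$.

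The general upper bound in this range is due to Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV}, and comes from Nozaki's linear programming method \cite{Nozaki}. Define
\[
F_0=1,\qquad F_1=x,\qquad F_2=x^2-k,\qquad F_i=xF_{i-1}-(k-1)F_{i-2}\quad(i\geq3),
\]
and let $\theta_r$ be the largest zero of $F_r$. Thus $\theta_2=\sqrt{k}$ and $\theta_3=\sqrt{2k-1}$. For $r=2,3$, the bound of \cite[Theorem 2.3]{CKNV} reads
\begin{equation}\label{eq:LP}
v(k,\theta_r)\leq 1+\sum_{i=0}^{r-1}k(k-1)^i+\frac{k(k-1)^r}{k-\theta_r}.
\end{equation}
Equality holds if and only if there is a distance-regular graph of diameter $r+1$ with intersection array $\{k,k-1,\ldots,k-1;1,\ldots,1,c\}$, where $c=k-\theta_r$. Graphs with an array of this shape are the \emph{Moore polygons} of Damerell and Georgiacodis \cite{DG}. Cioab\u{a}, Gupta, Nozaki, and Xiang \cite[Section 2]{CGNX} proved that, for $k\geq 3$ and $r=2,3$, the only one with $c=k-\theta_r$ is the Odd graph $O_4$, which gives $v(4,2)=35$. Equivalently, \eqref{eq:LP} is strict in all the other cases.

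Problem 5.1 of \cite{CKNV} asks for the value of $v(k,\sqrt{k})$. A \emph{bi-affine plane} of order $k$ is an affine plane of order $k$ with one parallel class of lines removed. Its incidence graph has $2k^2$ vertices and second eigenvalue $\sqrt{k}$. For a prime power $k\neq4$, the results of \cite{CGNX} therefore give
\[
2k^2\leq v(k,\sqrt{k})<2k^2+k^{3/2}-k-\sqrt{k}+1.
\]
The lower bound is exact for $k=2,3$, and it is asked in \cite{CGNX} whether this is part of a pattern. Among \emph{bipartite} graphs, $2k^2$ is known to be optimal, by H{\o}holdt and Justesen \cite{HJ} and Cioab\u{a}, Koolen, and Nozaki \cite{CKN}. We show that it is optimal among all graphs unless $k=4$.

\begin{theorem}\label{thm:main}
Let $k\geq3$ and $k\neq4$.
\begin{enumerate}
\item[$(1)$] We have $v(k,\sqrt{k})\leq 2k^2$.
\item[$(2)$] If $k\geq9$, then the connected $k$-regular graphs of order $2k^2$ with $\lambda_2\leq\sqrt{k}$ are exactly the incidence graphs of the bi-affine planes of order $k$.
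\item[$(3)$] If $k\neq6$, then $v(k,\sqrt{k})=2k^2$ if and only if there is a projective plane of order $k$.
\end{enumerate}
\end{theorem}

In particular, the three open cases displayed in \cite{CGNX} are settled as follows.
\begin{center}
\begin{tabular}{|c|ccc|}
\hline
$k$ & $5$ & $7$ & $9$\\
\hline
range in \cite{CGNX} & $50$--$54$ & $98$--$106$ & $162$--$178$\\
$v(k,\sqrt{k})$ & $50$ & $98$ & $162$\\
\hline
\end{tabular}
\end{center}

In Section \ref{sec:general}, we show that the denominator $k-\theta_r$ in \eqref{eq:LP} can be replaced by $k-2\theta_r^2/k$. This strengthens the two non-existence theorems of \cite{CGNX} for $k\geq5$ and $k\geq8$, respectively, and gives $v(k,\sqrt{k})\leq2k^2+2$ for $k\geq5$.

The rest of the paper removes the last two vertices. In Section \ref{sec:radius}, we prove an inequality for the degrees of a graph with spectral radius at most $\sqrt{k}$. In Section \ref{sec:count}, we refine the count of Section \ref{sec:general}. In Section \ref{sec:proof}, we combine the two to prove Theorem \ref{thm:main}.

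\section{An improved spectral Moore bound}\label{sec:general}

We write $\rho(H)$ for the spectral radius of a graph $H$. In this section, $r\geq2$, and $G$ is a connected $k$-regular graph with adjacency matrix $A$ and $\lambda_2(G)\leq\theta:=\theta_r$. For a vertex $w$, let $\delta_w$ be its characteristic vector and $\Gamma_i(w)$ the set of vertices at distance $i$ from it. Let $H_w$ be the subgraph induced by the vertices at distance more than $r$ from $w$. Denote its order by $N_w$, and the degree of $x$ in $H_w$ by $d_w(x)$. Note that $x\in V(H_w)$ if and only if $w\in V(H_x)$.

The first lemma is a standard argument of Alon--Boppana type; compare \cite{Friedman} and \cite[Section 4]{CKNV}.

\begin{lemma}\label{lem:far}
For every vertex $w$, we have $\rho(H_w)\leq\theta$. Consequently, $\sum_x d_w(x)^2\leq\theta^2N_w$.
\end{lemma}
\begin{proof}
The entries of $F_i(A)$ count non-backtracking walks of length $i$, see \cite{Nozaki}. By the Christoffel--Darboux formula, $P(x)=F_r(x)/(x-\theta)$ is a positive multiple of $\sum_{i<r}F_i(\theta)F_i(x)/F_i(k)$. Here $F_i(\theta)>0$, by the interlacing of zeros. Hence $f=P(A)\delta_w$ is non-zero, non-negative, and supported within distance $r-1$ of $w$, and
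\[
f^{T}(A-\theta I)f=f^{T}F_r(A)\delta_w\geq0.
\]
Suppose that $\rho(H_w)>\theta$. Let $g$ be a corresponding eigenvector of $H_w$, extended by zero. Then $f^Tg=f^TAg=0$. Choose $t$ so that $g-tf$ is orthogonal to $\one$. We get $(g-tf)^T(A-\theta I)(g-tf)>0$, contrary to $\lambda_2(G)\leq\theta$. The last assertion follows by applying the adjacency matrix of $H_w$ to $\one$.
\end{proof}

For an edge $e=xy$, put
\[
W_e=V(H_x)\cap V(H_y),\qquad U_e=\Gamma_r(x)\cap\Gamma_r(y).
\]
The sets $U_e$ and $V(H_x)\setminus W_e$ are disjoint. Each of their vertices is the end of a path of length $r$ from $y$ whose first edge is not $e$. There are at most $(k-1)^r$ such paths, so
\begin{equation}\label{eq:WU}
|W_e|-|U_e|\geq N_x-(k-1)^r.
\end{equation}

We now count the edges between $W_e$ and $U_e$. For a non-bipartite Moore polygon, this count gives the classical inequality $c\leq k-c$, see \cite{BCN}. Lemma \ref{lem:far} lets us carry it out without distance-regularity.

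\begin{theorem}\label{thm:general}
If $k\geq3$, $r\geq2$, and $k^2>2\theta_r^2$, then
\[
v(k,\theta_r)\leq 1+\sum_{i=0}^{r-1}k(k-1)^i+\frac{k(k-1)^r}{k-2\theta_r^2/k}.
\]
\end{theorem}
\begin{proof}
Let $e=xy$ and $w\in W_e$. A neighbor of $w$ that lies in neither $H_x$ nor $H_y$ lies in $U_e$. Therefore,
\[
\sum_{w\in W_e}\bigl(k-d_x(w)-d_y(w)\bigr)\leq k|U_e|.
\]
Use \eqref{eq:WU} and sum over all ordered pairs $(x,y)$ of adjacent vertices. Given $x$ and $w\in V(H_x)$, exactly $d_w(x)$ neighbors $y$ of $x$ satisfy $w\in W_{xy}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:far}, we get
\[
k^2\sum_x\bigl(N_x-(k-1)^r\bigr)\leq 2\sum_x\sum_{w\in V(H_x)}d_x(w)d_w(x)\leq2\sum_x\sum_{w\in V(H_x)}d_x(w)^2\leq2\theta^2\sum_xN_x.
\]
Thus $N_x\leq k^2(k-1)^r/(k^2-2\theta^2)$ for some $x$. At most $1+\sum_{i=0}^{r-1}k(k-1)^i$ vertices lie outside $H_x$, and the result follows.
\end{proof}

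For $r=2,3$, this bound is smaller than \eqref{eq:LP} when $k>2\theta_r$, that is, for $k\geq5$ and $k\geq8$, respectively. Explicitly,
\begin{align*}
v(k,\sqrt{k})&\leq2k^2+2+\frac{2}{k-2} &&(k\geq3),\\
v(k,\sqrt{2k-1})&\leq k^3-k^2+k+1+\frac{k^2(k-1)^3}{k^2-4k+2}=2k^3+6k+O(1)&&(k\geq4).
\end{align*}
The first bound is attained by $O_4$. The second is within $O(k^2)$ of the truth when $k-1$ is a prime power, since the incidence graph of a generalized quadrangle of order $k-1$ has $2k^3-4k^2+4k$ vertices and second eigenvalue $\sqrt{2k-2}$.

\section{Graphs with spectral radius at most $\sqrt{k}$}\label{sec:radius}

Fix $k\geq5$, and let $H$ be a connected graph with $\rho(H)\leq\sqrt{k}$. We define a number $\Phi(H)$ and bound it from above. Its definition is dictated by the count in Section \ref{sec:count}.

If $H$ is a star $K_{1,d}$, where $0\leq d\leq k$, put $\Phi(H)=d\min\{d-1,k-2\}$. Then
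\begin{equation}\label{eq:star}
\Phi(K_{1,d})\leq\frac{k(k-2)}{k+1}(d+1),\quad\text{with equality if and only if }d=k.
\end{equation}

Suppose that $H$ is not a star. Call a vertex \emph{inner} if it is not a leaf. For an inner vertex $u$ of degree $d_u$, let $\ell_u$ and $p_u$ be the numbers of leaves and of inner vertices adjacent to $u$. Put
\[
c_u=k-d_u,\qquad m_u=k-\ell_u=c_u+p_u.
\]
We omit the index $u$ when it is clear. Since $H$ is not a star, $p\geq1$. Also $c\geq1$, because a connected graph properly containing $K_{1,k}$ has spectral radius greater than $\sqrt{k}$. Let $\eta=k-6$ if $k\geq9$, and $\eta=0$ otherwise. Define
\begin{equation}\label{eq:gamma}
\gamma_u=\begin{cases}
p+\eta&\text{if }c=1,\\[1mm]
\max\left\{0,\ \ell-\dfrac{c\ell\,\bigl(m-(c-2)(\ell-1)\bigr)}{\ell+c(m-1)}\right\}&\text{if }c\geq2,
\end{cases}
\end{equation}
and
\[
\Phi(H)=\sum_{u\text{ inner}}\bigl(d_u(d_u-1)-\gamma_u\bigr).
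\]

\begin{proposition}\label{prop:Phi}
Let $h=6$ for $k=5,6$, let $h=10$ for $k=7,8$, and let $h=k-2$ for $k\geq9$. Put $\kappa=k-2-(k-4)/h$. If $H$ is connected, is not a star, and has $\rho(H)\leq\sqrt{k}$, then
\[
\Phi(H)\leq\kappa\,|V(H)|.
\]
The inequality is strict for $k=6$.
\end{proposition}
\begin{proof}
All sums in this proof run over inner vertices. Choose numbers $y_u\in[0,1]$, and put $S_v=\sum_{u\sim v}(1+y_u)$. Let $z$ be the vector with entry $1+y_u$ at each inner vertex $u$, and entry $S_v/m_v$ at each leaf adjacent to $v$. The vector $A_Hz$ has entry $kS_v/m_v$ at an inner vertex $v$, and entry $1+y_v$ at the leaves adjacent to $v$. Hence
\begin{equation}\label{eq:test}
0\leq k\|z\|^2-\|A_Hz\|^2=\sum_v\Bigl(m_v(1+y_v)^2-\frac{k}{m_v}S_v^2\Bigr).
\end{equation}

For $k\leq8$, take $y_u=0$ and put $g_u=0$ for all $u$.

For $k\geq9$, let $\iota_v=1$ if $p_v=1$ and $2m_v>k$, and let $\iota_v=0$ otherwise. We always have $k/m_v\geq1$, and $kp_v/m_v\geq2$ when $\iota_v=0$. Thus
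\[
\frac{k}{m_v}S_v^2\geq\frac{k}{m_v}\Bigl(p_v^2+\sum_{u\sim v}(2p_vy_u+y_u^2)\Bigr)\geq\frac{kp_v^2}{m_v}+\sum_{u\sim v}(4y_u+y_u^2)-2\iota_v.
\]
After substituting this in \eqref{eq:test}, the terms involving $y=y_u$ add up to $cy^2-2(p-c)y$. Choose $y_u\in\{0,\frac12,1\}$ to minimize this expression, and put
\[
g_u=\max\Bigl\{0,\ p-\frac{5c}{4},\ 2p-3c\Bigr\}-2\iota_u.
\]

In both ranges of $k$, we have obtained
\begin{equation}\label{eq:core}
\sum_u\Bigl(m-\frac{kp^2}{m}-g\Bigr)\geq0.
\end{equation}
Subtract $h-1$ times this sum from $h(\kappa|V(H)|-\Phi(H))$. Using $|V(H)|=\sum_u(1+\ell)$ and the identity
\[
m-\frac{kp^2}{m}=k-d^2+(k-1)\ell-\frac{\ell c^2}{m},
\]
we find that $h(\kappa|V(H)|-\Phi(H))\geq\sum_uE_u$, where
\begin{equation}\label{eq:E}
E_u=(d-2)(h-d-2)-(h-3)\ell+(h-1)\Bigl(\frac{\ell c^2}{m}+g\Bigr)+h\gamma.
\end{equation}
We show that $E=E_u\geq0$ for every inner vertex $u$.

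\medskip
\noindent\emph{The range $k\geq9$.} Here \eqref{eq:E} becomes
\[
E=(d-2)(c-4)+2\ell+\gamma+(k-3)T,\qquad T=\ell\Bigl(\frac{c^2}{m}-1\Bigr)+\gamma+g.
\]
If $\iota=1$, then $m=c+1$, $c\geq4$, and $\ell\geq1$. So $T\geq\frac{11}{5}-2>0$ and $E>0$. From now on, $\iota=0$, and so $g\geq0$.

\smallskip
\noindent Case 1: $c\geq3$ and $m>c^2$. If $\ell>m$, then $\gamma\geq\ell$ by \eqref{eq:gamma}. If $\ell\leq m$, then $\ell(c^2/m-1)\geq c^2-m$. In either case, since $p\geq c^2-c+1$,
\[
T\geq c^2-m+2p-3c=c^2-4c+p\geq2c^2-5c+1\geq4.
\]
As $(d-2)(c-4)\geq-(k-5)$, we get $E>0$.

\smallskip
\noindent Case 2: $c\geq3$ and $m\leq c^2$. Then $T\geq g\geq0$, which suffices if $c\geq4$. If $c=3$, then $p\leq6$, $\ell+p=k-3\geq6$, and $E\geq\ell-p+2+(k-3)g$. This is non-negative, because $\ell\geq2$ when $p\leq4$, and $g\geq2p-9\geq1$ when $p=5,6$.

\smallskip
\noindent Case 3: $c=2$. Here $m=p+2$ and $E\geq(k-3)T-2(p-2)$. If $p\leq2$, then $T\geq0$ and $E\geq0$. If $p=3$, then $\ell=k-5\geq4$ and $g=\frac12$, so
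\[
T\geq\frac12-\frac{\ell}{5}+\frac{\ell(\ell-2)}{\ell+8}=\frac12+\frac{\ell(4\ell-18)}{5(\ell+8)}\geq\frac{11}{30},
\]
and $E\geq6T-2>0$. If $p\geq4$, put $L=\ell+2m-2$. Then $\gamma\geq\ell-2m\ell/L$ and $g\geq2m-10$, so
\[
T\geq\frac{4L}{m}+\frac{4m(m-1)}{L}+\frac8m-18\geq8\sqrt{m-1}+\frac8m-18.
\]
The last expression exceeds $1$ for $p=4$ and exceeds $2$ for $p\geq5$. Since $k-3\geq\max\{6,p-1\}$, we get $E>0$.

\smallskip
\noindent Case 4: $c=1$. Substituting $\ell=k-1-p$ and $\gamma=p+k-6$ gives
\[
E=(k-3)T-(p-1),\qquad T=\Bigl(\frac{k}{p+1}+2p-6\Bigr)+g.
\]
The expression in parentheses is positive for $k\geq9$, and $g\geq\max\{0,2p-3\}\geq p-1$. Thus $E>0$.

\medskip
\noindent\emph{The range $5\leq k\leq8$.} First let $c\geq2$, and use only $\gamma\geq0$. For $k=5,6$, we have $2\leq d\leq4$, and $m\leq5$ if $\ell\geq1$. Hence
\begin{equation}\label{eq:56}
E\geq(d-2)(4-d)+\ell\Bigl(\frac{5c^2}{m}-3\Bigr)\geq(d-2)(4-d)+\ell\geq0.
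\end{equation}
For $k=7,8$, we have $E\geq(d-2)(8-d)+\ell(9c^2/m-7)$. Both terms are non-negative if $c\geq3$. If $c=2$, the first is at least $8$, and the second is at least $\ell\bigl(\frac{36}{8-\ell}-7\bigr)\geq-2$.

Now let $c=1$. Then $\ell=k-1-p$ and
\[
E=(k-3)(h-k-1)-(h-3)\ell+\frac{(h-1)\ell}{p+1}+hp.
\]
The values are as follows. For the last row, we drop the fraction; what remains increases with $p$.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$k$&$5$&$6$&$7$&$8$\\
\hline
$p=1$&$9/2$&$1$&$11/2$&$0$\\
$p=2$&$28/3$&$5$&$12$&$5$\\
$p\geq3$&$\geq15$&$\geq9$&$\geq17$&$\geq7$\\
\hline
\end{tabular}
\end{center}

Finally, suppose that $k=6$ and $\Phi(H)=\kappa|V(H)|$. Then all $E_u$ vanish, and equality holds in \eqref{eq:test}. By \eqref{eq:56} and the table, every vertex has degree $2$ or $4$, so $z=\one$. Since $6I-A_H^2$ is positive semidefinite, equality in \eqref{eq:test} gives $A_H^2\one=6\cdot\one$. That is, the degrees of the neighbors of each vertex add up to $6$. This excludes vertices of degree $4$. But then all these sums equal $4$, a contradiction.
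\end{proof}

\section{Regular graphs with at least $2k^2$ vertices}\label{sec:count}

In this section, $k\geq5$, $s=\sqrt{k}$, and $G$ is a connected $k$-regular graph of order $n\geq2k^2$ with $\lambda_2(G)\leq s$. We use the notation of Section \ref{sec:general} with $r=2$. Every real vector $f$ satisfies
\begin{equation}\label{eq:form}
f^T(A-sI)f\leq\frac{k-s}{n}(\one^Tf)^2.
\end{equation}

\begin{lemma}\label{lem:girth}
The girth of $G$ is at least $5$.
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic vector of a cycle of length $t$, and let $f=(A+sI)\chi$. From each vertex on the cycle or adjacent to it, at least two non-backtracking walks of length $2$ end on the cycle. Thus $(A-sI)f=F_2(A)\chi$ is at least $2$ on the support of $f$, and $f^T(A-sI)f\geq2\cdot\one^Tf$. Since $\one^Tf=t(k+s)$, inequality \eqref{eq:form} gives $n\leq tk(k-1)/2$. Hence $t\geq5$.
\end{proof}

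It follows that every $H_w$ has $N=n-k^2-1$ vertices. For distinct non-adjacent vertices $x,y$, let $a(x,y)$ be the number of paths of length $3$ between them. By Lemma \ref{lem:girth},
\[
a(x,y)=(A^3)_{xy}=|\Gamma_1(x)\cap\Gamma_2(y)|=|\Gamma_2(x)\cap\Gamma_1(y)|.
\]
In particular, $d_w(x)=d_x(w)=k-a(x,w)$ for $x\in V(H_w)$. Also, a vertex $b\in\Gamma_2(x)$ has exactly $k-1-a(x,b)$ neighbors in $H_x$. We will use the function
\[
\varphi(t)=\frac{(k-2)t}{k-1-t},
\]
which is increasing and convex on $[0,k-1)$.

\begin{lemma}\label{lem:path}
Suppose that $u,w$ are at distance $3$, and that $u,b',b,w$ is the only path of length $3$ between them. Then $\varphi(a(u,b))+\varphi(a(w,b'))\geq2\eta$.
\end{lemma}
\begin{proof}
Both arguments of $\varphi$ are at most $k-2$, since $b$ has a neighbor in $H_u$ and $b'$ has one in $H_w$. We may assume that $k\geq9$. Put $\bar a=\frac12(a(u,b)+a(w,b'))$, $\alpha=\delta_u-\delta_w$, and $\beta=\delta_{b'}-\delta_b$. Counting walks gives the following values.
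\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$i$&$0$&$1$&$2$&$3$\\
\hline
$\alpha^TA^i\alpha/2$&$1$&$0$&$k$&$-1$\\
$\alpha^TA^i\beta/2$&$0$&$1$&$-1$&$2k-1-\bar a$\\
$\beta^TA^i\beta/2$&$1$&$-1$&$k$&$-(2k-1)$\\
\hline
\end{tabular}
\end{center}
The vector $f=(A+sI)\alpha+\frac1s(A+(s-1)I)\beta$ is orthogonal to $\one$. By \eqref{eq:form},
\[
0\geq\frac12f^T(A-sI)f=-1+\frac2s(k-s-\bar a)-\frac{k+s}{k}.
\]
Therefore,
\[
2\bar a\geq2k-4s-1\geq k-3-\frac{6}{k-4}=\frac{(k-1)(k-6)}{k-4}.
\]
The second inequality holds for $k\geq12$ because $k-4s+2>0$, and is checked directly for $k=9,10,11$. It follows that $\varphi(\bar a)\geq k-6$, and convexity finishes the proof.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\mu(N)=\frac{k(k-2)}{2}\bigl(1-\frac{(k-1)^2}{N}\bigr)$. Then
\[
\sum_{w}\sum_{K}\Phi(K)\geq\mu(N)\sum_w\sum_K|V(K)|,
\]
where $w$ runs over the vertices of $G$ and $K$ runs over the components of $H_w$.
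\end{proposition}
\begin{proof}
For an edge $e=xy$ and $b\in U_e$, let $t_e(b)$ be the number of neighbors of $b$ in $W_e$. We have $a(x,b)\geq1$, since $y\in\Gamma_1(x)\cap\Gamma_2(b)$. Thus
\begin{equation}\label{eq:t}
t_e(b)\leq k-1-a(x,b)\leq k-2.
\end{equation}
Note that $w\in W_e$ if and only if $e$ is an edge of $H_w$. For such $w$ and $e$, put
\[
\omega_w(e)=\sum_{b\in U_e\cap\Gamma_1(w)}\frac{k-2}{t_e(b)},\qquad\psi_w(e)=k-2-\omega_w(e).
\]
Then $\sum_{w\in W_e}\omega_w(e)\leq(k-2)|U_e|$. By \eqref{eq:WU},
\begin{equation}\label{eq:lower}
\sum_w\sum_{e\in E(H_w)}\psi_w(e)\geq(k-2)\sum_{e}\bigl(|W_e|-|U_e|\bigr)\geq\mu(N)\,nN.
\end{equation}

Fix $w$ and a component $K$ of $H_w$, and use the notation of Section \ref{sec:radius} for $K$. For an edge $e=xy$ of $K$, we have
\[
\omega_w(e)\geq|U_e\cap\Gamma_1(w)|\geq k-d_x-d_y,
\]
by \eqref{eq:t} and the first step in the proof of Theorem \ref{thm:general}. So the \emph{saving} $d_x+d_y-2-\psi_w(e)$ on $e$ is non-negative. The sum of $\psi_w$ over $E(K)$ equals $\sum_{u\in V(K)}d_u(d_u-1)$ minus the total saving. We estimate the saving on two kinds of edges.

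\smallskip
\noindent Case 1: the edges joining an inner vertex $u$ with $c\geq2$ to its $\ell$ leaves. The set $C=\Gamma_1(w)\cap\Gamma_2(u)$ has $c$ elements. For $b\in C$, let $\ell(b)$ be the number of these edges $e$ with $b\in U_e$. Then $\ell(b)\leq a(u,b)\leq k-2$. Each of the edges has $|U_e\cap\Gamma_1(w)|\geq c-1$, so $\sum_{b\in C}\ell(b)\geq\ell(c-1)$. By \eqref{eq:t} and convexity, the saving on these edges is at least
\begin{align*}
\sum_{b\in C}\varphi(\ell(b))-\ell(c-1)&\geq c\,\varphi\Bigl(\frac{\ell(c-1)}{c}\Bigr)-\ell(c-1)\\
&=\ell-\frac{c\ell\,\bigl(m-(c-2)(\ell-1)\bigr)}{\ell+c(m-1)}.
\end{align*}
Being non-negative, the saving is at least $\gamma_u$.

\smallskip
\noindent Case 2: all the edges of $K$ at a vertex $u$ with $c=1$. Let $u,b',b,w$ be the unique path of length $3$ from $u$ to $w$, and put $\varepsilon(w,u)=\varphi(a(u,b))-\eta$. The saving on an edge $uy$ is $d_y-1+\omega_w(uy)$. The only neighbor of $u$ outside $K$ is $b'$, which is not in $\Gamma_2(b)$. Hence $b\in U_{uy}$ for exactly $a(u,b)$ edges $uy$ of $K$. By \eqref{eq:t}, the saving on the edges at $u$ is at least
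\[
p+\varphi(a(u,b))=p+\eta+\varepsilon(w,u).
\]

\smallskip
No two vertices with $c=1$ are adjacent. Otherwise, $K$ would contain the double star with two centers of degree $k-1$. Its spectral radius $\rho$ satisfies $\rho^2-\rho=k-2>s^2-s$, contrary to Lemma \ref{lem:far}. Thus the sets of edges considered in the two cases are pairwise disjoint. If $K$ is not a star, we conclude that
\begin{equation}\label{eq:upper}
\sum_{e\in E(K)}\psi_w(e)\leq\Phi(K)-\sum_{u\in V(K),\ d_u=k-1}\varepsilon(w,u).
\end{equation}
This also holds for $K=K_{1,d}$. Indeed, use the non-negativity of the savings if $d\leq k-2$, Case 2 and $\eta\geq0$ if $d=k-1$, and $\psi_w\leq k-2$ if $d=k$.

By Lemma \ref{lem:path}, $\varepsilon(w,u)+\varepsilon(u,w)\geq0$. The result follows by summing \eqref{eq:upper} over all $w$ and $K$ and comparing with \eqref{eq:lower}.
\end{proof}

\section{$v(k,\sqrt{k})$}\label{sec:proof}

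\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) For $k=3$, the bound \eqref{eq:LP} is less than $20$, and a cubic graph has even order. Let $k\geq5$, and suppose that $G$ is as in Section \ref{sec:count} with $n>2k^2$. Since $nk$ is even, we have $N\geq N_0$, where $N_0=k^2$ for even $k$ and $N_0=k^2+1$ for odd $k$. The function $\mu$ is increasing, and
\[
\mu(k^2-1)=\frac{k(k-2)}{k+1}=k-3+\frac{3}{k+1}.
\]
By \eqref{eq:star}, every star component $K$ of any $H_w$ satisfies $\Phi(K)<\mu(N)|V(K)|$.

The other components satisfy the same strict inequality, by Lemma \ref{lem:far} and Proposition \ref{prop:Phi}. Indeed, for $k\geq9$,
\begin{equation}\label{eq:gap}
\kappa=k-3+\frac{2}{k-2}<\mu(k^2-1).
\end{equation}
For $k\leq8$, we use the following table, together with the strictness in Proposition \ref{prop:Phi} when $k=6$.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$k$&$5$&$6$&$7$&$8$\\
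\hline
$\kappa$&$17/6$&$11/3$&$47/10$&$28/5$\\
$\mu(N_0)$&$75/26$&$11/3$&$49/10$&$45/8$\\
\hline
\end{tabular}
\end{center}
This contradicts Proposition \ref{prop:count}.

\smallskip
(2) For any $k\geq3$, the point-line incidence matrix $M$ of a bi-affine plane of order $k$ satisfies $MM^T=kI+J-I_k\otimes J_k$. This matrix has the simple eigenvalue $k^2$, and its other eigenvalues are $k$ and $0$. So the incidence graph is a connected $k$-regular graph of order $2k^2$ with $\lambda_2=\sqrt{k}$.

Conversely, let $k\geq9$, and let $G$ be as in Section \ref{sec:count} with $n=2k^2$. Then $N=k^2-1$. By \eqref{eq:star}, \eqref{eq:gap}, and Propositions \ref{prop:Phi} and \ref{prop:count}, every $H_w$ is a disjoint union of $k-1$ copies of $K_{1,k}$. Therefore,
\[
\sum_e|W_e|=\sum_w|E(H_w)|=nk(k-1)=\frac{nk}{2}\bigl(N-(k-1)^2\bigr).
\]
By \eqref{eq:WU}, all the sets $U_e$ are empty. Thus $G$ has no pentagon, and each $\Gamma_2(w)$ is a coclique.

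Fix $w$. The centers of the stars of $H_w$ have no neighbors outside $H_w$. It follows that $G$ is bipartite: one part $X$ consists of $w$, $\Gamma_2(w)$, and the centers, and the other part $Y$ consists of $\Gamma_1(w)$ and the leaves. Both parts have $k^2$ vertices.

For each $x\in X$, the vertices of $X$ that have no common neighbor with $x$ are the $k-1$ centers in $H_x$. No two of these centers have a common neighbor. Hence $X$ splits into $k$ classes of size $k$, such that two distinct vertices have no common neighbor if they are in the same class, and exactly one otherwise. These classes and the neighborhoods of the vertices of $Y$ are the blocks of a $2$-$(k^2,k,1)$ design. This is an affine plane of order $k$ in which the $k$ classes form a parallel class. So $G$ is the incidence graph of a bi-affine plane.

\smallskip
(3) An affine plane of order $k$ exists if and only if a projective plane of order $k$ exists. For $k\geq9$, the claim follows from (1) and (2). For $k=3,5,7,8$, a plane exists, and so equality holds in (1).
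\end{proof}

\begin{remark}
By the Bruck--Ryser theorem \cite{BR}, we get $v(k,\sqrt{k})<2k^2$ whenever $k>6$, $k\equiv1,2\pmod4$, and $k$ is not a sum of two squares. For $k=6$, we have proved $v(6,\sqrt6)\leq72$, but we have not excluded a non-bipartite graph on exactly $72$ vertices. We have also not classified the extremal graphs for $k=5,7,8$.
\end{remark}

\end{document}
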